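\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\aot}{A^{1/2}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\quad}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\quad}

\begin{document}

\title{The exact dissipation threshold for entire solutions\\ of hydrodynamical equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the space-periodic Navier--Stokes equations in dimension $d\ge2$ with a dissipation whose Fourier symbol $\ue^{G(|k|)}$ is nondecreasing and grows faster than any power. Bardos, Frisch, Pauls, Ray and Titi proved that, for $G$ linear, finite-energy solutions driven by an entire force become entire in space. We show that this conclusion holds if and only if $\int_1^\infty G(r)r^{-2}dr=\infty$. Exponential growth is thus not needed: the symbol $\exp(|k|/\ln|k|)$ suffices, while $\exp(|k|/\ln^{1+\epsilon}|k|)$ does not. For all symbols of at most exponential growth we also find the optimal order of decay of the Fourier coefficients. In three or more dimensions, and for regular symbols, no force is needed to produce singularities below the threshold. Almost every trigonometric polynomial of high enough degree then evolves into a field which, at almost every time, is analytic but not entire.
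\end{abstract}

\section{Introduction}

Viscosity makes a regular incompressible flow analytic in the space variables \cite{FT}. The nonlinear term is expected to maintain singularities at a finite distance from the real domain, and these fix the exponential rate at which the spectrum falls off. One may ask how strong the dissipation must be to remove them altogether.

Bardos, Frisch, Pauls, Ray and Titi \cite{BFPRT} showed that a dissipation with symbol $\ue^{2\sigma|k|}$ is strong enough. By their main theorem, if the force is entire, then every finite-energy solution is entire at all positive times. They described exponential growth as a threshold, and stated that the symbols $\exp(|k|^\alpha)$, $0<\alpha<1$, lead to solutions which are analytic but not entire. The failure to be entire was not proved there. Pauls and Ray \cite{PR} later analyzed the high-wavenumber asymptotics of the Burgers equation with hyperviscous and with exponential dissipation.

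To show that a solution is not entire one must bound its Fourier coefficients from below. This can be done for models in which the coefficients stay positive, following Montgomery-Smith \cite{MS}; see the recent work of Li, Nguyen and Zhang \cite{LNZ}. The latter authors point out that cancellations prevent their argument from applying to the Navier--Stokes equations (NSE). For the ordinary NSE in $\mathbb R^3$, Li and Sinai \cite{LS} controlled such cancellations for special complex data by a renormalization method.

Here we determine the threshold. For a symbol $\ue^{G(|k|)}$, the conclusion of \cite{BFPRT} holds exactly when
\begin{equation}\label{crit}
\int_1^\infty \frac{G(r)}{r^2}\,dr=\infty .
\end{equation}
This integral is familiar from the theory of quasi-analytic classes. Its role here is suggested by the heuristic dominant balance of \cite[Section 5.1]{BFPRT}, which involves the sum $\sum_j2^{-j}G(2^j)$.

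In Section~\ref{s:entire} we state the criterion and prove that it is sufficient. In Section~\ref{s:lower} we prove a lower bound which shows that it is necessary in every dimension $d\ge2$. Section~\ref{s:free} treats unforced three-dimensional flow and proves, for almost all band-limited data, the statement of \cite{BFPRT} on stretched exponentials. Section~\ref{s:remarks} contains extensions, among them the Burgers equation. Open questions are collected in Section~\ref{s:concl}.

\section{A criterion for the solution to be entire}\label{s:entire}

On the torus $(\mathbb R/2\pi\mathbb Z)^d$, $d\ge2$, we consider
\begin{equation}\label{nse}
\frac{du}{dt}+{\cal D}u+B(u,u)=f,\qquad u(0)=u_0\in H .
\end{equation}
Here $H$ is the space of real, divergence-free, square integrable fields of zero mean, with $\|u\|^2=\sum|\hat u(k)|^2$. The term $B(u,v)$ is the projection of $u\cdot\nabla v$ on $H$, and $\aot$ will denote the operator with symbol $|k|$. The symbol of $\cal D$ is $\rho(|k|)=\ue^{G(|k|)}$; a constant factor in front of it can be scaled out. We assume throughout that
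\begin{equation}\label{hyp}
G:[0,\infty)\to[0,\infty)\ \text{ is nondecreasing},\qquad G(r)/\ln r\to\infty\quad(r\to\infty).
\end{equation}
A periodic field is entire precisely when $|k|^{-1}\ln|\hat u(k)|\to-\infty$. As in \cite{BFPRT}, an \emph{entire force} is one for which $\int_0^T\|\ue^{M\aot}f\|^2dt<\infty$ for all $M$. The letters $c,C$ denote positive constants whose values may change.

For real or complex divergence-free fields,
\begin{equation}\label{Bk}
|\widehat{B(u,v)}(k)|\le|k|\sum_{p+q=k}|\hat u(p)|\,|\hat v(q)|\le|k|\,\|u\|\,\|v\| .
\end{equation}
The bilinear term of Duhamel's formula therefore has norm at most $(\sum_k|k|^2\min\{T,1/\rho(|k|)\}^2)^{1/2}$ on $C([0,T];H\otimes\mathbb C)$. This quantity is bounded in $T$ and tends to $0$ with $T$. The contraction principle, the energy inequality and the implicit function theorem give the following standard facts.

\begin{itemize}
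\item[(a)] For $u_0\in H$ and $f\in L^1(0,T;H)$ there is a unique solution in $C([0,T];H)$. It is the limit of its Galerkin approximations, and all of these obey $\|u(t)\|\le\|u_0\|+\int_0^T\|f\|$.
\item[(b)] The complex pairs $(u_0,f)$ having a solution on $[0,T]$ form an open set, on which the solution is holomorphic. Small complex data, with a uniformly small force, give a solution with $\|u(t)\|\le1$ for all $t\ge0$. The same holds on the whole time axis if no initial condition is imposed. For $f=0$, small solutions are holomorphic and bounded in the sector $|\arg t|<\pi/4$.
\item[(c)] Suppose the spectrum of the data lies in a cone $\{0<|k|\le Cn(k)\}$ of a sublattice, where $n$ is an integer-valued linear form. The equations for the Fourier coefficients are then triangular and can be solved for all time. Multiplying the coefficients of the data by $z^{n(k)}$ does the same to the solution. Such data can thus be made small at the cost of an exponential factor.
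\end{itemize}

The decay of the Fourier coefficients will be measured by
\begin{equation}
\Psi(r)=r\int_1^r\frac{G(s)}{s^2}\,ds\quad(r\ge1),\qquad \Psi(r)=0\quad(0\le r\le1).
\end{equation}
For almost all $1<r<r'$ we have $\Psi'(r)=\int_1^rG(s)s^{-2}ds+G(r)/r$ and $\Psi'(r')-\Psi'(r)\ge(G(r')-G(r))/r'$. Hence $\Psi$ is convex, $\Psi'$ is not eventually constant, and $\Psi'\to\infty$ under \eqref{crit}. Moreover
\begin{equation}\label{doub}
G(r/2)\le\Psi(r)-2\Psi(r/2)\le G(r)\qquad(r\ge2).
\end{equation}

The upper bounds rest on the following estimate. It uses time-dependent weights in the manner of \cite{FT}, with a convex function of $|k|$ in the exponent. Derivatives of convex functions are taken from the right.

\head{Proposition 2.1}{\it Let $F$ be convex and nondecreasing on $[0,\infty)$, with $F(0)=0$. Put $\Delta_F(r)=F(r)-2F(r/2)$ and assume
\begin{equation}\label{adm}
\sum_k|k|^2\,\ue^{2\Delta_F(|k|)-2G(|k|)}<\infty .
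\end{equation}
Let $0<M\le\infty$, let $F_M(r)=\min\{F(r),Mr\}$, and assume $\int_0^T\|\ue^{F_M(\aot)}f\|\,dt<\infty$. Then for each $\tau\in(0,T]$ there is an $r_0$ such that
\[
\sup_{\tau\le t\le T}\|\ue^{W(\aot)}u(t)\|<\infty,\qquad\text{where}\quad
W(r)=\int_{r_0}^{\max(r,r_0)}\min\{M,F'(s)-F'(r_0)\}\,ds .
\]}

\step{Proof}
The function $W$ is convex and nondecreasing, and $W\le F_M$. Since $F-W$ is convex and vanishes at $0$, we have $\Delta_W\le\Delta_F$. Thus, for $k=p+q$,
\begin{equation}\label{sub}
W(|p|)+W(|q|)\ge2W(|k|/2)\ge W(|k|)-\Delta_F(|k|).
\end{equation}
The function $\Delta_F$ is nonnegative and nondecreasing, so iterating its definition gives $F(r)\le2r(\Delta_F(r)+F(1))$ for $r\ge1$. By \eqref{adm}, we may take $r_0$ so large that $F(|k|)\le\tau\rho(|k|)/2$ for $|k|>r_0$.

For a Galerkin approximation set
\[
\theta(t)=\min(1,t/\tau),\qquad z_k=\ue^{\theta W(|k|)}\hat u(k),\qquad Z(t)=\sup_{s\le t}\|z(s)\|_{\ell^2}.
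\]
When $|k|>r_0$, the linear damping rate of $z_k$ is $\rho-\theta'W\ge\rho/2$. By \eqref{Bk} and \eqref{sub},
\[
|z_k(t)|\le|\hat u_0(k)|+\int_0^T\ue^{W(|k|)}|\hat f(k,s)|\,ds+2|k|\,\ue^{\Delta_F(|k|)-G(|k|)}Z(t)^2 .
\]
The modes $|k|\le r_0$ carry no weight and are controlled by (a). Hence $Z\le a+\epsilon Z^2$, where $a=2\|u_0\|+2\int_0^T\|\ue^{F_M(\aot)}f\|dt$ does not depend on $r_0$, and $\epsilon\to0$ as $r_0\to\infty$ by \eqref{adm}. Choose $r_0$ so that $4a\epsilon<1$. Since $Z$ is continuous and $Z(0)\le a$, we get $Z\le2a$ on $[0,T]$. This bound passes to the limit. \hfill$\square$

\head{Theorem 2.1}{\it Let $d\ge2$ and assume \eqref{hyp}. The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\int_1^\infty G(r)r^{-2}dr=\infty$.
\item[\rm(ii)] For every $T>0$, every $u_0\in H$ and every entire force, the solution of \eqref{nse} is entire in the space variables for all $t\in(0,T]$.
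\end{itemize}}

\step{Proof that {\rm(i)} implies {\rm(ii)}}
By \eqref{hyp} and \eqref{doub}, the function $F=\theta\Psi$ satisfies \eqref{adm} for each $0<\theta<1$. Under (i) we have $F'\to\infty$, so for finite $M$ the weight $W$ eventually has slope $M$. Hence $\|\ue^{M\aot}u(t)\|<\infty$ for all $M$ and all $t>0$. \hfill$\square$

\medskip
The converse is proved in the next section. Even without (i), the slope of $W$ is eventually positive, so $u(t)$ is always analytic when the force is entire. Taking $M=\infty$, for which $W(r)\ge F(r)-F'(r_0)r$, gives a rate.

\head{Corollary 2.1}{\it If $\int_0^T\|\ue^{\Psi(\aot)}f\|\,dt<\infty$, then for every $0<\theta<1$ and $0<\tau\le T$ there is a $C$ such that
\[
|\hat u(k,t)|\le\exp\bigl(-\theta\Psi(|k|)+C|k|\bigr)\qquad(\tau\le t\le T).
\]}

For example, $G(r)=r/\ln(\ue+r)$ satisfies (i), and then $\Psi(r)\sim r\ln\ln r$.

\section{A lower bound for the Fourier coefficients}\label{s:lower}

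We now show that the exponent in Corollary~2.1 has the optimal order.

\head{Theorem 3.1}{\it Let $d\ge2$, and assume \eqref{hyp} and $G(r)=O(r)$. For every $T>0$ there exist $u_0\in H$, a force $f\in C([0,T];H)$ and a constant $C$ such that $|\hat f(k,t)|\le C\exp(-|k|^{10/9})$ and
\[
|\hat u(k,T)|\ge\exp\bigl(-C\Psi(|k|)-C|k|\bigr)\qquad\text{for infinitely many }k .
\]}

\step{End of the proof of Theorem 2.1}
If (i) fails, then $G(r)\le r\int_r^\infty G(s)s^{-2}ds=o(r)$ and $\Psi(r)=O(r)$. Theorem~3.1 provides an entire force for which $u(T)$ is not entire. \hfill$\square$

\medskip
We shall construct complex solutions, and return to real ones through a classical consequence of the two-constants theorem.

\head{Lemma 3.1}{\it Let $\varphi_j$ be locally uniformly bounded holomorphic maps from a connected open set $\Omega\subset\mathbb C^N$ to $\mathbb C^d$, and let $E_j\ge1$. If $\limsup_jE_j^{-1}\ln|\varphi_j|>-\infty$ at one point of $\Omega$, then the same is true at almost every point of $\Omega\cap\mathbb R^N$.}

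\step{Proof}
The functions $E_j^{-1}\ln|\varphi_j|$ are plurisubharmonic and locally uniformly bounded above. If the conclusion fails, then by Egorov's theorem they tend uniformly to $-\infty$ on a compact subset of $\Omega\cap\mathbb R^N$ of positive measure. Such a set is not pluripolar, so its relative extremal function in any bounded domain containing it is negative everywhere. The two-constants theorem \cite[Chapter 4]{Kl} then forces convergence to $-\infty$ at each point of $\Omega$. \hfill$\square$

\step{Proof of Theorem 3.1}
A planar flow is also a solution in higher dimensions, so we take $d=2$. The nonlinear term may nearly vanish on a large field, and we do not try to bound it from below. Instead we inject a weak probe mode and let the field act on it twice.

\step{Step 1: an extremal problem.}
Let ${\cal K}=\{k\in\mathbb Z^2\setminus\{0\}:|k_2|\le k_1\}$, and put
\[
a_k=\rho(|k|)+k_1,\qquad\beta(p,p')=(p_1p_2'-p_2p_1')\bigl(|p'|^{-2}-|p|^{-2}\bigr).
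\]
With all indices in $\cal K$, consider the system
\begin{equation}\label{vort}
\dot\omega_k+a_k\omega_k=\frac12\sum_{p+p'=k}\beta(p,p')\,\omega_p\omega_{p'}+g_k(t),\qquad t\in\mathbb R .
\end{equation}
The numbers $\ue^{k_1t}\omega_k(t)$ are the vorticity coefficients of a complex solution of \eqref{nse}. The curl of its force has coefficients $\ue^{k_1t}g_k(t)$.

Let $\cal B$ be the set of $g$ such that the supremum norm and the Lipschitz constant of each $g_k$ are at most $\exp(-|k|^{9/8})$. For $g\in2\cal B$, the triangular system \eqref{vort} has a unique solution with bounded components. The value $\omega_k(t)$ is a polynomial of degree at most $k_1$ in the past values of $g$. The contraction argument of (b), which applies since $a_k\ge\rho(|k|)$, and the scaling (c) give a fixed $z\in(0,1)$ such that the velocity with vorticity coefficients $z^{k_1}\omega_k(t)$ has norm at most $1$. Define
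\[
N(k)=\sup_{g\in\cal B}|\omega_k(0)|=\sup_{g\in{\cal B},\ t\in\mathbb R}|\omega_k(t)|,\qquad
E(r)=\Psi(4r)+2r-r^{9/10}\quad(r\ge1).
\]
Forcing the mode $k$ alone shows that $N(k)>0$. Since $G(r)=O(r)$, we have $E(r)\le C(\Psi(r)+r)\le Cr^2$. Furthermore $E$ is convex, and
\begin{equation}\label{Eprop}
E'\ge1,\qquad E''\ge c\,r^{-11/10},\qquad E(2r)-2E(r)\ge G(4r)+\tfrac18r^{9/10},
\end{equation}
the second inequality being understood in the sense of distributions. In Steps 2--4 we prove that
\begin{equation}\label{claim}
\limsup_{|k|\to\infty}\frac{\ln N(k)}{E(|k|)}>-\infty .
\end{equation}

\step{Step 2: the probe.}
Let $g\in\cal B$ and $k,q\in\cal K$ with $|q|\le|k|/4$, and let $\bar N\ge\max\{N(k),N(k+q)\}$. Put $m(p,p')=\beta(p,q)\beta(p',p+q)$. We claim that
\begin{equation}\label{probe}
\Bigl|\sum_{p+p'=k}m(p,p')\,\omega_p(0)\omega_{p'}(0)\Bigr|\le C\,\ue^{|q|^{9/8}}\Bigl[\rho(2|k|)\bigl(|k|+\ln_+(1/\bar N)\bigr)\Bigr]^C\bar N .
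\end{equation}

Let $n=k_1+q_1$, and let $e_q$ be the coordinate vector of the mode $q$. For $t>0$, replace $g(t)$ by
\[
g(0)+\zeta\,\ue^{-|q|^{9/8}}\min(t,1)\,e_q,\qquad|\zeta|\le1/n .
\]
This leaves $\omega(0)$ unchanged, and the new force is in $(1+1/n)\cal B$. The maximum of a polynomial of degree at most $n$ grows by a factor at most $\ue$ when a disc is dilated by $1+1/n$. Hence $|\omega_k|,|\omega_{k+q}|\le\ue\bar N$ at all real times.

The modes with $p_1\le n$ have $|p|\le2|k|$ and solve a finite system. Apply Cauchy's existence theorem to the scaled variables of Step 1. It shows that these modes extend holomorphically from $t\ge0$ to the disc $|t|\le c/\rho(2|k|)$, where they are bounded by $C^n$. On the disc of half this radius, they differ by at most $\bar N$ from their Taylor polynomials of some degree $D$, with $4\le D\le C(|k|+\ln_+(1/\bar N))$. Markov's inequality on the positive real radius gives
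\begin{equation}\label{markov}
|\partial_t^j\omega_k(0+)|+|\partial_t^j\omega_{k+q}(0+)|\le C\bigl(D^2\rho(2|k|)\bigr)^j\bar N\qquad(j\le4).
\end{equation}

For $0\le t\le1$, the derivative $v=\ue^{|q|^{9/8}}\partial_\zeta\omega|_{\zeta=0}$ solves
\[
\dot v={\cal L}(t)v+te_q,\qquad v(0)=0,\qquad({\cal L}v)_l=-a_lv_l+\sum_{p+p'=l}\beta(p,p')\omega_pv_{p'} .
\]
Thus $\partial_t^4v(0+)=3\dot{\cal L}(0)e_q+{\cal L}(0)^2e_q$. The component $k+q$ of this identity reads
\[
\partial_t^4v_{k+q}=\beta(k,q)\bigl(3\dot\omega_k-(a_q+a_{k+q})\omega_k\bigr)+\sum_{p+p'=k}m(p,p')\,\omega_p\omega_{p'} .
\]
Now \eqref{markov} and Cauchy's estimate in $\zeta$ give \eqref{probe}.

\step{Step 3: a dominant wave packet.}
Suppose that \eqref{claim} fails. We select a maximal term, as in Wiman--Valiron theory \cite{Ha}. For $Y\ge1$, let $K\in\cal K$ maximize $N(k)\ue^{YE(|k|)}$, and call the maximum $\cal A$. As $Y\to\infty$, both $|K|$ and $\cal A$ tend to infinity. From now on $Y$ is large, and constants do not depend on it. Choose $g\in\cal B$ with $|\omega_K(0)|\ge N(K)/2$, and set
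\[
y=YE'(|K|)\frac K{|K|},\qquad\ell=|K|^{3/5},\qquad\alpha_p=\frac{\omega_p(0)\,\ue^{y\cdot(p-K)}}{N(K)},
\]
with $\alpha_p=0$ outside $\cal K$.

The function $YE(|p|)-YE(|K|)-y\cdot(p-K)$ is convex and nonnegative on $\{p_1\ge1\}$. By \eqref{Eprop} and the identity $|p-K|^2=(|p|-|K|)^2+2(|p||K|-p\cdot K)$, it is at least $c|K|^{-11/10}\ell^2$ when $|p-K|=\ell$. By convexity the same bound holds further out. Therefore
\begin{equation}\label{packet}
|\alpha_K|\ge\tfrac12,\qquad|\alpha_p|\le1,\qquad|\alpha_p|\le\exp(-c|K|^{1/10})\ \text{ if }|p-K|>\ell .
\end{equation}

Choose $q\in\cal K$ with $|q|\asymp|K|^{3/4}$, making an angle between $\pi/8$ and $3\pi/8$ with $K$. Let $k\in\cal K$ satisfy $|k-2K|\le2\ell$. Since $|k+q|\ge|k|$, we may take $\bar N={\cal A}\,\ue^{-YE(|k|)}$ in \eqref{probe}. Then $\ln_+(1/\bar N)\le CY|K|^2$. Using \eqref{Eprop} with $r=|k|/2$, convexity, and ${\cal A}\le{\cal A}^2$, we get
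\[
\bar N\le N(K)^2\,\ue^{-y\cdot(k-2K)}\exp\bigl(-YG(2|k|)-\tfrac1{10}Y|K|^{9/10}\bigr).
\]
Because $|q|^{9/8}\le C|K|^{27/32}$, the last factor absorbs all the losses in \eqref{probe}. Hence
\begin{equation}\label{small}
\Bigl|\sum_{p+p'=k}m(p,p')\,\alpha_p\alpha_{p'}\Bigr|\le\exp(-|K|^{9/10})\qquad(|k-2K|\le2\ell).
\end{equation}

\step{Step 4: absence of cancellation.}
Put
\[
\phi(x)=\sum_{|h|\le\ell}\alpha_{K+h}\ue^{\ui h\cdot x},\qquad
\chi(x)=\sum_{|h|,|h'|\le\ell}m(K+h,K+h')\,\alpha_{K+h}\alpha_{K+h'}\ue^{\ui(h+h')\cdot x}.
\]
The number of terms in \eqref{small} and the size of $m$ are polynomial in $|K|$. So \eqref{packet} and \eqref{small} give $\|\chi\|_\infty\le\exp(-c|K|^{1/10})$, while $\|\phi\|_\infty\ge1/2$.

Now regard $m$ as a rational function, and let $p=K+h$, $p'=K+h'$ with complex $|h_i|,|h'_i|\le|q|$. Then $|\beta(p,q)|\le C|K|/|q|$. Since $p+q-p'=O(|q|)$, we also have $|\beta(p',p+q)|\le C|q|^2/|K|^2$. At $h=h'=0$ both orders of magnitude are attained, by the choice of the angle. Thus $|m(K,K)|\asymp|q|/|K|$, and the Taylor coefficients of order $j$ of $m$ at $(K,K)$ are at most $C|m(K,K)|\,|q|^{-j}$.

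Insert this Taylor series in $\chi$. Each monomial of order $j$ produces a product of two derivatives of $\phi$, which by Bernstein's inequality is at most $\ell^j\|\phi\|_\infty^2$. It follows that
\[
\|\chi-m(K,K)\phi^2\|_\infty\le C\,\frac{\ell}{|q|}\,|m(K,K)|\,\|\phi\|_\infty^2 .
\]
As $\ell/|q|\to0$, we get $\|\chi\|_\infty\ge c|K|^{-1/4}$. This contradiction proves \eqref{claim}.

\step{Step 5: a single real force.}
By \eqref{claim} there are $k^j\to\infty$ and $g^j\in\cal B$ such that $|P_j(g^j)|\ge\ue^{-CE_j}$, where $P_j(g)=\omega_{k^j}(0)$ and $E_j=E(|k^j|)$. Let $\cal Y$ be the Banach space of families of continuous functions on $(-\infty,0]$ with norm
\[
\sup_{k,t}\ \exp(|k|^{10/9}+k_1t)\,|g_k(t)| .
\]
Solving \eqref{nse} on $(-\infty,0]$ extends $P_j$ to a continuous polynomial on $\cal Y$. By (b) and (c), $|P_j|\le C^{|k^j|}$ on each bounded set. By the Arzel\`a--Ascoli theorem, $\cal B$ is relatively compact in $\cal Y$. We may therefore assume that $\|g^j-g^\infty\|_{\cal Y}\le2^{-j}$ for some $g^\infty$.

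For $|z_i|\le2$ let $g=g^\infty+\sum_iz_i(g^i-g^\infty)$. For a suitable $C_1$, the functions $U_j=E_j^{-1}\ln|P_j(g)|-C_1$ are nonpositive. Let the $z_i$ be independent and uniformly distributed on the circle of radius $2$. By subharmonicity, setting $z_i=0$ for all $i\ne j$ does not increase the expectation of $U_j$. The Poisson kernel of this circle at the point $z_j=1$ is at least $1/3$. Hence
\[
\mathbb E\,U_j\ge3\bigl(E_j^{-1}\ln|P_j(g^j)|-C_1\bigr)\ge-C .
\]
By Fatou's lemma there is a single $g\in\cal Y$ with $\limsup U_j>-\infty$.

Make the corresponding solution small by (c), and take its value at time $-T$ as initial condition. This gives a small complex pair $(u_0,f)$ with the required properties. Let $V$ be the real span of its real and imaginary parts. In $V\otimes\mathbb C$, one component of the open set of (b) contains both $V$ and this pair. Lemma~3.1, applied to $\hat u(k^j,T)$, provides a real pair. \hfill$\square$

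\section{The case of unforced three-dimensional flow}\label{s:free}

In this section $f=0$. We assume that $G$ is continuously differentiable for large $r$, with
\begin{equation}\label{reg}
c\le rG'(r)/G(r)\le C .
\end{equation}
Let $H_N$ be the space of fields in $H$ with spectrum in $|k|\le N$.

\head{Theorem 4.1}{\it Let $d\ge3$, and assume \eqref{hyp}, \eqref{reg} and $\int_1^\infty G(r)r^{-2}dr<\infty$. Let $N$ be sufficiently large. Then, for Lebesgue-almost every $u_0\in H_N$, the unforced solution $u(t)$ is analytic but not entire at almost every $t>0$.}

\medskip
This covers $G=r^\alpha$ with $0<\alpha<1$, and $G=r/\ln^{1+\epsilon}r$ for large $r$. We shall build one complex three-dimensional solution whose high modes stay close to a Gaussian profile, so that their amplitudes obey a recursion with positive terms. This strategy and the profile are taken from Li and Sinai \cite{LS}. Here hexagonal symmetry removes the unstable directions, and the convergence of the integral makes the distortion caused by $\cal D$ summable over scales.

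\subsection{Half-space supported solutions with hexagonal symmetry}

Use orthonormal coordinates $(x,z)\in\mathbb R^2\times\mathbb R$, with the $z$ axis along $(1,1,1)$. The integer vectors orthogonal to this axis form a hexagonal lattice $\Lambda$. Let $\Lambda^*$ be the corresponding lattice of periods in $x$. For a large $R\in\sqrt3\,\mathbb N$, consider
\[
u=\sum_{n\ge1}\ue^{\ui nRz}\Bigl(w_n(x,t),\ \frac{\ui}{nR}\dv w_n(x,t)\Bigr),
\]
where each $w_n$ is a planar field with spectrum in $\Lambda$.

For $0<\gamma<1$ write $\gamma'=1-\gamma$, $\sigma=\gamma\gamma'$ and $\kappa_\gamma=(1-3\sigma)/\sigma\ge1$, and define
\[
Q_\gamma(a,b)=\frac{\gamma'^2(\dv a)\,b+\gamma^2(\dv b)\,a-\sigma(a\cdot\nabla b+b\cdot\nabla a)}{2(1-3\sigma)} .
\]
The horizontal part of the $n$th harmonic of $u\cdot\nabla u$ is $\sum_{j+l=n}[w_j\cdot\nabla w_l-(l/j)(\dv w_j)w_l]$. After symmetrization, \eqref{nse} becomes
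\begin{equation}\label{wn}
\partial_tw_n+{\cal D}_nw_n=\sum_{j+l=n}\Bigl[\kappa_{j/n}\,Q_{j/n}(w_j,w_l)-\nabla(n^2R^2-\nabla^2)^{-1}\Pi_{jl}\Bigr].
\end{equation}
Here ${\cal D}_n$ has symbol $\rho(\sqrt{n^2R^2+|\xi|^2})$, $\xi\in\Lambda$, and the source of the pressure is
\[
\Pi_{jl}=\operatorname{tr}(\nabla w_j\nabla w_l)-2(j/l)\,w_j\cdot\nabla\dv w_l+\dv w_j\dv w_l .
\]
Direct computation gives, for any scalar function $\varphi$,
\begin{equation}\label{gauge}
Q_\gamma(x,x)=x,\qquad Q_\gamma(\ue^{\gamma\varphi}a,\ue^{\gamma'\varphi}b)=\ue^\varphi Q_\gamma(a,b).
\end{equation}

A \emph{profile} is a real-valued, analytic, $\Lambda^*$-periodic planar field which commutes with the twelve orthogonal symmetries of $\Lambda$. The system \eqref{wn} preserves this class. In the notation $\zeta=x_1+\ui x_2$, with suitable axes, the Taylor series of a profile has real coefficients and contains only monomials $\zeta^a\bar\zeta^b$ with $a-b\equiv1\pmod6$. In particular it is odd, and its linear and cubic terms are multiples of $x$ and $|x|^2x$. We call a profile \emph{normalized} if its linear term is $x$.

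For $s\ge1$ put
\[
\Gamma_s(x)=\sum_{x_0\in\Lambda^*}(x+x_0)\,\ue^{-s|x+x_0|^2},\qquad
\|h\|_s=\sqrt s\sum_{\xi\in\Lambda}|\hat h(\xi)|\,\ue^{|\xi|/\sqrt s}.
\]
Let $\|h\|_s^+$ be the same norm with the exponent $1.1|\xi|/\sqrt s$. Expand at the origin
\[
\sqrt s\,\ue^{|X|^2}h(X/\sqrt s)=\sum_{m\ge0}h^{[m]}(X),
\]
where $h^{[m]}$ is homogeneous of degree $2m+1$. A homogeneous field $p$ of this degree is the sum of a \emph{radial part} $X\dv p/(2m+2)$ and a divergence-free part. Let $|p|_*$ be the larger of the suprema of these two parts on the unit disc. For an integer $M$ to be fixed, set
\[
[h]_s=\max_{1\le m\le M}|h^{[m]}|_* .
\]
By Cauchy's estimates, $|h^{[0]}|_*+[h]_s\le C_M\|h\|_s$.

\subsection{Stability of the Gaussian profile}

\head{Proposition 4.1}{\it There exist $\varepsilon,\delta\in(0,1)$, $M$ and $s_0\ge4$ with the following property. Let ${\cal U}(s,\delta')$ be the set of normalized profiles with $\|h-\Gamma_s\|_s\le\varepsilon$ and $[h]_s\le\delta'$. Suppose that
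\[
s\ge s_0,\quad\tfrac14\le\gamma\le\tfrac34,\quad\delta'\le\delta,\quad a\in{\cal U}(\gamma s,\delta'),\quad b\in{\cal U}(\gamma's,\delta').
\]
Then $h=Q_\gamma(a,b)$ is a normalized profile with $\|h-\Gamma_s\|_s^+\le\varepsilon/2$ and $[h]_s\le\delta'$.}

\step{Proof}
Normalization follows from \eqref{gauge}. We first estimate the norm. Write
\begin{align*}
h-\Gamma_s={}&\bigl[Q_\gamma(\Gamma_{\gamma s},\Gamma_{\gamma's})-\Gamma_s\bigr]+Q_\gamma(a-\Gamma_{\gamma s},\Gamma_{\gamma's})+Q_\gamma(\Gamma_{\gamma s},b-\Gamma_{\gamma's})\\
&+Q_\gamma(a-\Gamma_{\gamma s},b-\Gamma_{\gamma's}).
\end{align*}
Since $\gamma^{-1/2},\gamma'^{-1/2}\ge2/\sqrt3>9/8>1.1$, the spare exponential weight absorbs derivatives, and $\|Q_\gamma(a,b)\|_s^+\le C\|a\|_{\gamma s}\|b\|_{\gamma's}$. The last term is thus at most $C\varepsilon^2$. Fix $\varepsilon$ so that this is at most $\varepsilon/4$.

For a periodic field $v$ write $\tilde v(X)=\sqrt s\,v(X/\sqrt s)$. This rescaling commutes with $Q_\gamma$. Let $\cal C$ be the Voronoi cell of $\Lambda^*$ at $0$. Shifting the contour in the integral for $\hat v(\xi)$, and using $\sum_\xi\ue^{-|\xi|/(40\sqrt s)}\le Cs$, we obtain
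\begin{equation}\label{cell}
\|v\|_s^+\le C\int_{\sqrt s\,{\cal C}}\ \sup_{|Y|\le9/8}|\tilde v(X+\ui Y)|\,dX .
\end{equation}
On this region the fields $\tilde\Gamma_s,\tilde\Gamma_{\gamma s},\tilde\Gamma_{\gamma's}$ and their gradients are $O(\ue^{-|X|^2/8})$. In particular $\|\Gamma_s\|_s^+\le C$.

Suppose that no choice of $M,\delta,s_0$ makes the sum of the first three terms at most $\varepsilon/4$ in norm. Take counterexamples with $M\to\infty$, $\delta\to0$, $s\to\infty$ and $\gamma$ convergent. The fields $\tilde a-\tilde\Gamma_{\gamma s}$ and $\tilde b-\tilde\Gamma_{\gamma's}$ are uniformly bounded in the tube $|Y|<2/\sqrt3$, and each of their Taylor coefficients at $0$ tends to zero. By Montel's theorem they tend to zero locally uniformly. The rescaled first term does so too, by \eqref{gauge}. Dominated convergence in \eqref{cell} shows that all three terms tend to zero, a contradiction. This fixes $M$ and $s_0$, and we remain free to decrease $\delta$.

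We turn to $[h]_s$. Expand $a$ and $b$ at their own scales $\gamma s$ and $\gamma's$. By \eqref{gauge},
\[
h^{[m]}=\sum_{i+j=m}\gamma^i\gamma'^j\,Q_\gamma(a^{[i]},b^{[j]}).
\]
The terms with $i,j\ge1$ contribute at most $C_M\delta'^2$. The map $p\mapsto\gamma^mQ_\gamma(p,X)$ multiplies the radial and the divergence-free parts of $p$ by
\[
\lambda_m(\gamma)=\gamma^m\Bigl(1+\frac{m\gamma'(\gamma'-\gamma)}{1-3\sigma}\Bigr)\qquad\text{and}\qquad
\nu_m(\gamma)=-\frac{\gamma^{m+1}\bigl(m+1-(m+2)\gamma\bigr)}{1-3\sigma},
\]
respectively. The factors for $b^{[m]}$ are $\lambda_m(\gamma')$ and $\nu_m(\gamma')$. To estimate them we may assume $\gamma\le\frac12$.

For the radial part, put $\vartheta=(\gamma'-\gamma)/(1-3\sigma)\in[0,8/7]$. If $\lambda_m(\gamma')\ge0$, then
\[
|\lambda_m(\gamma)|+|\lambda_m(\gamma')|=\gamma^m+\gamma'^m+m\sigma\vartheta(\gamma^{m-1}-\gamma'^{m-1})\le\gamma^m+\gamma'^m .
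\]
Otherwise this sum is at most $\vartheta(m\gamma'\gamma^m+m\gamma\gamma'^m)\le16/(7\ue)$. It is therefore at most $1$ for $m=1$, and less than $0.92$ for $m\ge2$.

For the divergence-free part, both factors are nonpositive when $m\ge2$, and
\[
|\nu_2(\gamma)|+|\nu_2(\gamma')|=1-\frac{2(1-\sigma)(1-4\sigma)}{1-3\sigma}\le1 .
\]
For $m\ge3$, the function $t^{m+1}(m+1-(m+2)t)$ is at most $m2^{-m-2}\le3/32$ on $[0,\frac12]$. Its maximum on $[0,1]$ is $(\frac{m+1}{m+2})^{2m+3}\le\ue^{-2}$. Hence $|\nu_m(\gamma)|+|\nu_m(\gamma')|\le4(3/32+\ue^{-2})<0.92$.

The two borderline cases have no quadratic source. For $m=1$ there is no term with $i,j\ge1$, and by symmetry there is no divergence-free part. For $m=2$ the only such term is a multiple of $|X|^4X$, which is radial. Taking $C_M\delta\le0.08$ gives $[h]_s\le\delta'$. \hfill$\square$

\subsection{Proof of Theorem 4.1}

Fix a large $S\ge s_0$. Truncating the Fourier series of $\Gamma_S$ and normalizing, we obtain a normalized profile $h_0$ which is a trigonometric polynomial and satisfies $\|h_0-\Gamma_S\|_S^+\le\varepsilon/2$ and $[h_0]_S\le\delta/2$. We solve \eqref{wn} with $w_1(0)=h_0$ and $w_n(0)=0$ for $n\ge2$. Set
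\[
G_n=G(nR),\qquad\rho_n=\ue^{G_n},\qquad\eta_n=\frac{G_n}{nR^2},\qquad\delta_n=\frac\delta2+L\sum_{j\le n}\frac{\eta_j}j .
\]
We shall choose first $L$ and then $R$ large. The constants below do not depend on $n$, $L$ or $R$. By monotonicity and \eqref{reg},
\begin{equation}\label{eta}
\sum_{j\ge1}\frac{\eta_j}j\le\frac2R\int_R^\infty\frac{G(r)}{r^2}\,dr,\qquad\sum_{3n/4<j\le n}\frac{\eta_j}j\ge c\,\eta_n .
\end{equation}
So for large $R$ we have $\delta_n\le\delta$, and the $\eta_n$ are uniformly small. By \eqref{hyp}, any fixed expression $Cn^C\ue^{-cG_n}$ is at most $\eta_n$ for all $n$ once $R$ is large.

Errors at level $n$ are measured in $\|\cdot\|_{nS}$. For $\theta\ge0$, the operator $\exp(-\theta{\cal D}_n/\rho_n)$ has norm at most $\ue^{-\theta}$, and
\begin{equation}\label{semi}
\exp(-\theta{\cal D}_n/\rho_n)\,h=\ue^{-\theta}\Bigl(h+O\bigl((1+\theta)\,\eta_n\|h\|_{nS}^+\bigr)\Bigr).
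\end{equation}
Indeed, its symbol multiplied by $\ue^\theta$ lies in $[0,1]$ and differs from $1$ by at most $C(1+\theta)G_n|\xi|^2/(nR)^2$. This is trivial if $G_n|\xi|^2\ge(nR)^2$, and follows from \eqref{reg} otherwise.

We also need a crude bound. The initial energy is bounded uniformly in $R$, and the spectrum of $w_n$ lies in $|\xi|\le Cn$. Hence (b) and (c) give
\begin{equation}\label{crude}
\|w_n(t)\|_{nS}\le C^n\qquad(t\ge0).
\end{equation}

Let $t_*=1/\rho_1$, $t_n=(1-1/n)t_*$ and $I_n=[t_n,t_*]$. Call a splitting $n=j+l$ \emph{balanced} if $n/4\le j\le3n/4$, and define
\[
c_n(t)=\tfrac12\dv w_n(0,t),\qquad\Sigma_n(t)=\sum_{j+l=n\ \text{balanced}}\kappa_{j/n}\,c_j(t)c_l(t).
\]
Every $n\ge2$ has a balanced splitting. We prove by induction that, for $t,t'\in I_n$,
\begin{gather}
c_n>0,\qquad h_n:=w_n/c_n\in{\cal U}(nS,\delta_n),\label{A}\\
|\ln c_n(t)-\ln c_n(t')|\le\tfrac1{10}+\rho_n|t-t'|,\label{B}\\
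\tfrac12\Sigma_n\le\rho_nc_n\le2\Sigma_n,\qquad c_jc_{n-j}\le\Sigma_n\quad(0<j<n),\label{C}
\end{gather}
the last line being required only for $n\ge2$.

\step{Step $n=1$.}
By \eqref{semi}, $w_1=\ue^{-\rho_1t}(h_0+O(\eta_1))$ on $I_1$. This gives \eqref{A} and \eqref{B}, and also $c_1\ge1/4$.

\step{Step $n-1\to n$.}
Assume the claims for all indices below $n$, and let $t\in I_{n-1}$. We first show that unbalanced splittings are negligible. Let $j<n/4$ and $l=n-j$. By \eqref{C}, there is a balanced splitting $l=a+b$ with $a\le b$ and $c_l\le Cn\,c_ac_b/\rho_l$. Again by \eqref{C}, $c_jc_a\le2\rho_{j+a}c_{j+a}$. Since $3n/8<b<3n/4$, the splitting $n=(j+a)+b$ is balanced and $j+a<5n/8$. Therefore, by \eqref{reg},
\[
c_jc_l\le Cn\,\frac{\rho(5nR/8)}{\rho(3nR/4)}\,\Sigma_n\le Cn\,\ue^{-cG_n}\,\Sigma_n .
\]
This proves the second part of \eqref{C}, which is obvious for balanced splittings.

For every $j<n$ we have $j^{-1/2}\ge(1+\frac1{2n})n^{-1/2}$, so derivatives in \eqref{wn} cost only powers of $n$. Each term on its right-hand side thus has norm at most $Cn^Cc_jc_l$. For a balanced splitting the spare weight is uniform in $n$, and the pressure term has norm at most $Cn(nR)^{-2}c_jc_l\le C\eta_nc_jc_l$. The right-hand side of \eqref{wn} is consequently
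\[
\Sigma_n(t)\bigl(\Phi_n(t)+O(\eta_n)\bigr),
\]
where $\Phi_n(t)$ is a convex combination of the profiles $Q_{j/n}(h_j,h_l)$ over balanced splittings. By Proposition~4.1,
\begin{equation}\label{Phi}
\Phi_n\text{ is normalized},\qquad\|\Phi_n-\Gamma_{nS}\|_{nS}^+\le\varepsilon/2,\qquad[\Phi_n]_{nS}\le\delta_{\lfloor3n/4\rfloor}.
\end{equation}

We now integrate in time. By \eqref{B} and $2\rho(3nR/4)\le\rho_n/10$,
\begin{equation}\label{slow}
|\ln\Sigma_n(t)-\ln\Sigma_n(t')|\le\tfrac15+\tfrac1{10}\rho_n|t-t'|\qquad\text{on }I_{n-1}.
\end{equation}
For $t\in I_n$ put
\[
b_n(t)=\int_{t_{n-1}}^t\ue^{-\rho_n(t-t')}\Sigma_n(t')\,dt' .
\]
Here $\rho_n(t-t_{n-1})\ge\rho_n/(n^2\rho_1)\ge\ue^{cG_n}$. Hence \eqref{slow} gives
\begin{equation}\label{bn}
0.7\,\Sigma_n\le\rho_nb_n\le1.4\,\Sigma_n,\qquad|\dot b_n|=|\Sigma_n-\rho_nb_n|\le\rho_nb_n .
\end{equation}
It also shows that inserting a factor $1+\rho_n(t-t')$ in the integral multiplies it by at most $C$.

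Apply Duhamel's formula from time $t_{n-1}$. By \eqref{crude}, the contribution of $w_n(t_{n-1})$ is at most $C^n\exp(-\ue^{cG_n})$. On the other hand, \eqref{C} gives $c_j\ge c_{j-1}/(8\rho_j)$ for $2\le j<n$, whence $b_n\ge\exp(-CnG_n)$. That contribution is therefore at most $\eta_nb_n$ for large $R$. Using \eqref{semi} in the integral term, we conclude that
\[
w_n(t)=b_n(t)\bigl(\bar\Phi_n(t)+O(\eta_n)\bigr),
\]
where $\bar\Phi_n(t)$ is an average of the $\Phi_n(t')$ and so satisfies \eqref{Phi}. Thus $c_n=b_n(1+O(\eta_n))$ and $h_n=\bar\Phi_n+O(\eta_n)$. Now \eqref{B} and the first part of \eqref{C} follow from \eqref{bn}. Moreover
\[
\|h_n-\Gamma_{nS}\|_{nS}\le\varepsilon/2+C\eta_n\le\varepsilon,\qquad[h_n]_{nS}\le\delta_{\lfloor3n/4\rfloor}+C\eta_n\le\delta_n .
\]
The last inequality holds by \eqref{eta} once $L$ is large. This proves \eqref{A} and completes the induction.

\step{Return to real solutions.}
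At time $t_*$, \eqref{C} gives $c_{2n}\ge c_n^2/(2\rho_{2n})$. Hence, for all $j$,
\[
2^{-j}\ln c_{2^j}\ge\ln c_1-\sum_{i\ge1}2^{-i}\bigl(G(2^iR)+\ln2\bigr)>-\infty .
\]
Since $c_n\le\sum_{|\xi|\le Cn}|\xi|\,|\hat w_n(\xi)|$, the inequality
\begin{equation}\label{ne}
\limsup_{|k|\to\infty}|k|^{-1}\ln|\hat u(k,t)|>-\infty
\end{equation}
holds at $t=t_*$. It remains true when the datum is made small by (c). By (b) and Lemma~3.1 in the variable $t$, this small complex solution satisfies \eqref{ne} for almost every $t>0$.

Its initial value lies in $H_N\otimes\mathbb C$ for all large $N$, in any dimension $d\ge3$. For each such $t$, we apply Lemma~3.1 in the variable $u_0$ and obtain \eqref{ne} for almost every $u_0\in H_N$. Fubini's theorem allows us to exchange the order of $t$ and $u_0$. Analyticity was noted in Section~\ref{s:entire}. \hfill$\square$

\section{Remarks and extensions}\label{s:remarks}

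For regular symbols, and say $f=0$, Proposition~2.1 with $M=\infty$ gives the constants predicted by dominant balance as upper bounds. If $G(r)/r$ is slowly varying, then $\Delta_\Psi\sim G\ln2$, so $F=\theta\Psi/\ln2$ satisfies \eqref{adm} for all $0<\theta<1$. For $G=r/\ln(\ue+r)$ the coefficients therefore decay faster than $\exp(-C|k|\ln\ln|k|)$ for every $C<1/\ln2$. For $G=r^\alpha$ with $\alpha>1$, one may take $F=\theta r^\alpha/(1-2^{1-\alpha})$.

Section~\ref{s:entire} uses only \eqref{Bk} and the energy inequality. Its upper bounds therefore hold for the one-dimensional Burgers equation $\partial_tu+u\partial_xu+{\cal D}u=0$. There the converse is simple and needs no hypothesis beyond \eqref{hyp}. For the datum $\ui\ue^{\ui x}$ of \cite[Section 5.3]{BFPRT}, the solution is $\ui\sum_{n\ge1}c_n\ue^{\ui nx}$, with
\[
c_n\ge0,\qquad\dot c_n+\rho(n)c_n=\frac n2\sum_{j+l=n}c_jc_l .
\]
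We argue as in \cite{MS}. Fix $t>0$, and let $m_n$ be the minimum of $c_n$ on $[t-t/n,t]$. Keeping only the term $j=l$ gives $m_{2n}\ge(1-\ue^{-t/2})m_n^2/\rho(2n)$, so that
\[
2^{-j}\ln c_{2^j}(t)\ge-\sum_{i=1}^j2^{-i}G(2^i)-C(t).
\]
If \eqref{crit} fails, the right-hand side is bounded. By (c) and Lemma~3.1, almost every real trigonometric polynomial of zero mean and given degree then yields a solution which is not entire at time $t$. The Burgers equation thus has the same threshold as the NSE.

\section{Conclusions}\label{s:concl}

Among nondecreasing symbols growing faster than any power, condition \eqref{crit} characterizes those for which all finite-energy solutions of the NSE with entire forces are entire. The threshold does not depend on the dimension and lies strictly below exponential growth. For $G(r)=O(r)$, the best decay exponent valid for all solutions with rapidly decaying forces has the order $|k|+\Psi(|k|)$.

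Two questions are not settled here. First, our two-dimensional examples are forced, and we do not know whether Theorem~4.1 holds for $d=2$. The construction of Section~\ref{s:free} does not carry over, because with one horizontal variable the coefficient corresponding to $\kappa_{1/2}$ vanishes. Second, Theorem~3.1 gives the order of the exponent but not its constant. When $G(r)/r$ is slowly varying and \eqref{crit} holds, we expect the upper bound of Section~\ref{s:remarks} to be attained by typical unforced flows.

\end{document}
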